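\documentclass[11pt,a4paper]{amsproc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{ut}{Theorem}
\newtheorem{up}[ut]{Proposition}
\newtheorem{ul}[ut]{Lemma}

\theoremstyle{definition}
\newtheorem{ur}{Remark}

\DeclareMathOperator{\St}{St}

\begin{document}

\title[On limit continua of a plane ray]{On the limit continua of a \\ self-entwined plane ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We give a short proof of Lipham's theorem that a self-entwined plane ray has non-Suslinian closure. It uses the Baire category theorem and five arcs of the ray.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns plane rays which keep returning close to each of their points. Lipham \cite{lip25} proved that the closure of such a ray contains uncountably many disjoint continua. We obtain the same conclusion more quickly by considering limits of late arcs of the ray, which cannot cross the earlier ones.

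\subsection{Terminology} The image $X$ of a continuous injection $f$ with domain $[0,\infty)$ is called a \textbf{ray}. The sets $f[s,t]$ with $s<t$ are its \textbf{arcs}, and the sets $f[t,\infty)$ are its \textbf{tails}. We call $X$ \textbf{self-entwined} when no relatively open subset of $X$ is an arc, with or without endpoints. By a \textbf{continuum} we mean a non-empty metric space that is compact and connected. A space is \textbf{Suslinian} if every pairwise-disjoint family of non-degenerate continua in it is countable. A \textbf{disc} is always a closed round disc in $\mathbb R^2$ of positive radius.

\subsection{Motivation and main result} The following was posed as a question in \cite{lip19} and proved in \cite{lip25}.

\begin{ut}[Lipham]\label{t1}Every self-entwined ray $X\subset\mathbb R^2$ has non-Suslinian closure.\end{ut}

We do not assume that $X$ is bounded. The argument also places a Cantor set of disjoint continua in each non-empty open subset of $\overline X$ (Remark \ref{r1}).

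The proof in \cite{lip25} has three stages. A theorem of Fitzpatrick and Lelek \cite{fit} supplies small continua with interior in $\overline X$. These are used to find a dense set of points which the ray approaches from both sides. Those points then guide the recursive construction of a Cantor tree of plane regions. Our proof needs neither continua with interior, nor two-sided limit points, nor a tree of regions. The Suslinian property enters through a single Baire category argument (Lemma \ref{l5}), and the contradiction comes from a curve made of five arcs.

\subsection{Context and earlier ideas} Curry \cite{cur} had shown that a one-dimensional, non-separating plane continuum with a dense self-entwined ray is indecomposable, and hence non-Suslinian. Planarity is essential in Theorem \ref{t1}, by an example of Tymchatyn \cite[Example 3]{tym}.

One device is taken directly from \cite[Lemma 5]{lip25}: we run many arcs through three small sets, and use the pigeonhole principle to form a $\theta$-curve from minimal subarcs. The use of Baire's theorem in Suslinian spaces goes back at least to \cite{fit}, and Lemma \ref{l5} is related to the covering by linked families in \cite[Lemma 4]{lip26}. Continua that meet one fixed continuum are combined with cyclically ordered arcs, for another purpose, in \cite[Claim 4]{bur}. The simplification here comes from applying Baire's theorem to limits of arcs of the ray only. No result from these papers is assumed below.

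\section{Preliminaries}

From now on $X\subset\mathbb R^2$ is a self-entwined ray, parametrized by $f$. Closures $\overline A$, boundaries $\partial A$ and interiors $A^{\mathrm o}$ are taken in the plane.

\subsection{Tails of the ray} We use self-entwinement only in the following form, which is the definition in \cite{lip19} (see also \cite[Proposition 2]{lip25}).

\begin{up}\label{p2}Every tail of $X$ is dense in $\overline X$.\end{up}

\begin{proof}Otherwise, for some $t$ the set $W=X\setminus\overline{f[t,\infty)}$ is non-empty. It is open in $X$ and lies in $f[0,t]$. Choose a non-empty interval $(a,b)\subset f^{-1}[W]$. Then the open arc $f(a,b)=W\setminus(f[0,a]\cup f[b,t])$ is open in $X$, which is impossible.\end{proof}

\subsection{Minimal arcs} The next observation also appears in \cite[\S3]{lip25}.

\begin{up}\label{p3}If an arc of $X$ meets three pairwise-disjoint discs, then it has a subarc which meets all three, such that two of the discs each meet the subarc in exactly one point, an endpoint.\end{up}

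\begin{proof}By compactness there is a subarc $f[a,b]$ meeting all three discs for which $b-a$ is least. Then $f(a,b]$ misses one of the discs, so that disc meets $f[a,b]$ exactly in $f(a)$. In the same way, another disc meets it exactly in $f(b)$.\end{proof}

\subsection{Theta curves} For $n=3$, the statement below is the classical $\theta$-curve theorem; see \cite[Lemma 64.1]{mun} or \cite[VI, 1.6]{why}.

\begin{up}\label{p4}Suppose that $n\geq 3$ arcs in $\mathbb R^2$ share both endpoints and have no other intersections. They can be labeled $\alpha_0,\ldots,\alpha_{n-1}$ so that the complement of their union has exactly $n$ components $R_0,\ldots,R_{n-1}$, with
$$\partial R_k=\alpha_k\cup\alpha_{k+1}\qquad(\text{indices modulo }n).$$\end{up}

\begin{proof}Add the arcs one at a time. Apart from its endpoints, a new arc $\beta$ lies in one $R_k$, and $R_k$ is a component of $\mathbb R^2\setminus(\alpha_k\cup\alpha_{k+1})$. By the case $n=3$, the arc $\beta$ divides $R_k$ into two domains, with boundaries $\alpha_k\cup\beta$ and $\beta\cup\alpha_{k+1}$. Insert $\beta$ between $\alpha_k$ and $\alpha_{k+1}$.\end{proof}

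\subsection{Limits of continua} Every sequence of continua in a compact metric space has a subsequence which converges to a continuum in the Hausdorff metric \cite[Theorem 4.17]{nad}.

\section{Continua that are limits of late arcs}

A \textbf{limit continuum} is a continuum which is the Hausdorff limit of arcs $f[s_n,t_n]$ with $s_n\to\infty$. It is necessarily a subset of $\overline X$. If $C$ is a limit continuum in a disc $D$, let $\St(C,D)$ be the union of all limit continua that lie in $D$ and meet $C$.

\begin{ul}\label{l5}Let $D$ be a disc such that $X$ meets both $D^{\mathrm o}$ and $\mathbb R^2\setminus D$. If $\overline X\cap D$ is Suslinian, then there are a limit continuum $C\subset D$ and a disc $B\subset D$, centered at a point of $\overline X$, such that
$$\overline X\cap B\subset\overline{\St(C,D)}.$$\end{ul}

\begin{proof}Let $P=\overline X\cap D^{\mathrm o}$ and $p\in P$. By Proposition \ref{p2} there are $s_n\to\infty$ with $f(s_n)\in D^{\mathrm o}$ and $f(s_n)\to p$, and there is a first time $t_n>s_n$ at which $f(t_n)\in\partial D$. A subsequence of the arcs $f[s_n,t_n]\subset D$ converges to a continuum that contains $p$ and meets $\partial D$. So every point of $P$ belongs to a non-degenerate limit continuum in $D$.

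Let $\mathcal M$ be a maximal pairwise-disjoint family of non-degenerate limit continua in $D$. By hypothesis $\mathcal M$ is countable, and by maximality the sets $\St(C,D)$ with $C\in\mathcal M$ cover $P$. Since $P$ is non-empty and locally compact, Baire's theorem gives $C\in\mathcal M$ such that $\overline{\St(C,D)}$ contains a non-empty open subset of $P$. Take for $B$ a sufficiently small disc about a point of that subset.\end{proof}

\section{Proof of Theorem \ref{t1}}

Choose pairwise-disjoint discs $D_1,D_2,D_3$ whose interiors meet $X$. We show that one of the sets $\overline X\cap D_i$ is non-Suslinian. Suppose not, and let $C_i,B_i\subset D_i$ be given by Lemma \ref{l5}.

\medskip

\textit{Five arcs}: Every tail meets each $B_i$, so $X$ has $13$ pairwise-disjoint arcs, each meeting all of $B_1,B_2,B_3$. Shorten them as in Proposition \ref{p3}. Five of the shortened arcs end in the same pair of discs, and after renumbering we may assume that this pair is $B_1,B_3$. Extend these five arcs along radii to the centers $a$ of $B_1$ and $b$ of $B_3$. The extended arcs run from $a$ to $b$ and are otherwise disjoint, and each contains a point of $X\cap B_2$. Label them $\alpha_0,\ldots,\alpha_4$ as in Proposition \ref{p4}, so that their complementary domains satisfy
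$$\overline{R_k}=\alpha_k\cup R_k\cup\alpha_{k+1}\qquad(\text{indices modulo }5).$$

\medskip

\textit{Limit continua do not cross these arcs}: We claim that
\begin{equation}\label{e1}\text{every limit continuum }L\subset D_2\text{ is contained in some }\overline{R_k}.\end{equation}
Fix $T$ such that $\alpha_0\cup\dots\cup\alpha_4\subset B_1\cup f[0,T]\cup B_3$, and let $f[s_n,t_n]\to L$ with $s_n\to\infty$. For large $n$ the arc $f[s_n,t_n]$ misses $B_1\cup B_3$ because $L$ does, and it misses $f[0,T]$ because $f$ is injective. It therefore lies in one of the five domains. Some $R_k$ contains infinitely many of these arcs, and then $L\subset\overline{R_k}$.

\medskip

\textit{The contradiction}: By (\ref{e1}) and a cyclic shift of the labels, we may assume $C_2\subset\overline{R_0}$. The set $\overline{R_0}$ meets $\overline{R_2}\cup\overline{R_3}$ only in $a$ and $b$, which are outside $D_2$. Hence by (\ref{e1}), a limit continuum in $D_2$ that meets $C_2$ lies in $\overline{R_4}$, $\overline{R_0}$ or $\overline{R_1}$. Thus
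$$X\cap B_2\subset\overline{\St(C_2,D_2)}\subset\overline{R_4}\cup\overline{R_0}\cup\overline{R_1}.$$
The last set meets $\alpha_3$ only in $a$ and $b$. But $\alpha_3$ contains a point of $X\cap B_2$. This contradiction proves Theorem \ref{t1}. \hfill$\blacksquare$

\begin{ur}\label{r1}The three discs can be chosen in any open set $U$ that meets $X$. So for some disc $D\subset U$ there is an uncountable family $\mathcal A$ of pairwise-disjoint, non-degenerate continua in $\overline X\cap D$. A standard argument (compare \cite[Lemma 4]{lip26}) turns $\mathcal A$ into a Cantor set in the compact hyperspace of subcontinua of $\overline X\cap D$.

Indeed, after passing to an uncountable subfamily, we may assume that all members of $\mathcal A$ have diameter at least some $\delta>0$, and that $\mathcal A$ has no isolated points in the Hausdorff metric. Every ball about a member of $\mathcal A$ then contains two smaller closed balls about members of $\mathcal A$, such that each continuum in the first misses each continuum in the second. Iterating with radii tending to $0$ gives a Cantor set of pairwise-disjoint continua in $\overline X\cap U$, all of diameter at least $\delta$.\end{ur}

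\end{document}
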